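# On the Optimality of Multiple Access in Gaussian X Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The simplest way to operate a Gaussian X channel is to let the transmitters form a multiple access channel (MAC) at one receiver. Outside special cases such as the Z channel, this strategy was known only to come within a positive gap of the sum-rate capacity. Here it is shown to be exactly optimal in an explicit region, and the region is shown to be nearly the largest possible. Let $T$ be the total power, noise included, at the MAC receiver. For the $3\times3$ many-to-one X channel with cross gains $a,b$, the MAC achieves the sum-rate capacity if $\min(a^2,b^2)\ge1$ and $\max(a^2,b^2)\ge 5T/4$. It is strictly suboptimal if $\min(a^2,b^2)<1$ or $\max(a^2,b^2)<T$. The threshold is thus located to within 1 dB. Both results are extended to $K\times K$ many-to-one channels, with a factor below 2 for every $K$, and to fully connected X channels of any size. In particular, the sum-rate capacity of the two-user X channel is found on an open subset of its mixed interference regime. The converse uses a nonlinear genie, built from the code by optimal transport. Suboptimality is shown by aligning two on-off keyed signals.

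**Keywords:** X channel, many-to-one channel, sum capacity, convex order, transportation inequality, interference alignment.

## I. Introduction

An X channel (XC) is an interference network [1] in which each transmitter has a separate message for each receiver that hears it. Few exact capacity results are known for the Gaussian XC. The noisy-interference theorem for the interference channel [2]–[4] carries over to the two-user XC [5]. Constant-gap approximations are given in [6], [7].

Prasad, Bhashyam and Chockalingam [8] introduced the many-to-one XC, in which receiver 1 hears all $K$ transmitters and every other receiver hears only its own. The corresponding interference channel is treated in [2], [9]–[11]. The question raised in [8] is when the following strategies achieve the sum-rate capacity.

**Definition 1 ([8]).** Let $\mathcal A\subseteq\{2,\dots,K\}$ have $k-1$ elements. Under strategy $\mathcal Mk$, transmitter 1 and the transmitters in $\mathcal A$ send only to receiver 1. The others send only to their own receivers and are treated as noise at receiver 1. All codebooks are Gaussian.

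Sufficient conditions for $\mathcal M1$ and $\mathcal M2$ were found in [8]. For $\mathcal M3$, the genie used there increases the sum-rate, and only a gap to an outer bound was obtained. Larger MACs and exact results for fully connected channels were left open. The same obstacle appears in the two-user XC when one receiver is the stronger one for both transmitters. For that mixed regime, Kumar and Bhashyam [12] found, for each $\delta>0$, a region in which the MAC is within $\delta$ of the sum-rate capacity. Exact optimality is known when one link is absent [13].

The difficulty is interference alignment. Two transmitters may serve other receivers with codewords that receiver 1 cannot separate and does not need to separate. An exact converse has to rule out a gain of this kind for all codes.

We show that whether such a gain exists is governed by the total power $T$ at receiver 1. Table I summarizes the results. The constants in it are defined by

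$$\kappa_0=0,\qquad \kappa_L=\Big(\frac{1+\kappa_{L-1}}2\Big)^2. \tag{1}$$

Thus $\kappa_1=1/4$, $\kappa_2=25/64$, and by induction $\kappa_L<1$ for all $L$.

**Table I.** The MAC formed by all transmitters at receiver 1. The last row uses the notation of Section V, and its last entry assumes generic gains.

| Channel | Achieves sum-rate capacity if | Strictly suboptimal if |
|---|---|---|
| $3\times3$ many-to-one, $b^2\le a^2$ | $b^2\ge1$ and $a^2\ge\frac54T$ | $b^2<1$ or $a^2<T$ |
| $K\times K$ many-to-one, $h_2^2\le\dots\le h_K^2$ | $h_2^2\ge1$ and $h_3^2\ge(1+\kappa_{K-2})T$ | $h_2^2<1$ or $h_3^2<T$ |
| $M\times N$ fully connected | $\gamma_1\le1$ and $(1+\kappa_{M-1})\gamma_2T\le1$ | $\gamma_1>1$ or $\gamma_2T>1+\gamma_M(T-1)$ |

The converse rests on one inequality, Lemma 3. If the codebooks are individually decodable in Gaussian noise of variance somewhat above $T$, then the uncertainty about the codewords that remains at receiver 1 is at most the divergence of its output from a Gaussian law. That divergence is also what the receiver loses relative to the MAC sum-rate. Alignment therefore cannot pay for itself. We have not determined the threshold exactly, and the window between the last two columns of Table I remains open.

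Several ingredients have earlier sources. Talagrand's transportation inequality [14] was first applied to interference channels by Polyanskiy and Wu [15]. Their entropy estimates involve the square root of a divergence, whereas we need a linear bound with coefficient one. Keeping only the conditional mean of a coupling is the idea behind barycentric transport (see [16]). Decoding with a Gaussian metric in non-Gaussian noise is studied in [17] for random codebooks. Our coding scheme combines on-off keying [18], the detection threshold for sparse Gaussian mixtures [19], and the saving made by a receiver that does not identify the sender, as in [20].

Section II describes the model. Section III treats the $3\times3$ channel and Section IV the $K\times K$ channel. Section V deals with fully connected channels. Examples are given in Section VI and conclusions in Section VII.

## II. System Model

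In standard form [8], the $K\times K$ many-to-one XC is

$$y_1=x_1+\sum_{j=2}^K h_jx_j+n_1,\qquad y_j=x_j+n_j,\quad j=2,\dots,K,$$

with $\mathcal N(0,1)$ noises, gains $h_j\neq0$, and power constraints $P_j>0$. For $K=3$ we write $a=h_2$ and $b=h_3$. The total power at receiver 1 is

$$T=1+P_1+\sum_{j=2}^K h_j^2P_j .$$

Message $W_{rj}$ goes from transmitter $j$ to receiver $r$. The messages $W_{11}$ and $W_{1j},W_{jj}$, $j\ge2$, are independent and uniform. Transmitter $j$ maps its messages to a codeword $\mathbf x_j\in\mathbb R^n$ with $\|\mathbf x_j\|^2\le nP_j$. The sum-rate capacity $S$ is the supremum of the sum-rates $R$ attainable with vanishing average error probability.

Logarithms are natural and boldface denotes vectors of length $n$. The vectors $\mathbf z,\mathbf z'$ are standard Gaussian and, unless stated otherwise, independent of everything else. The symbol $\epsilon_n$ denotes a sequence tending to zero, which may change from line to line. Fano's inequality gives $H(W_{rj}\mid\mathbf y_r)\le n\epsilon_n$.

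**Lemma 1.** Let $j\ge2$.

(i) If $0\le\sigma^2\le h_j^2$, then $H(W_{jj}\mid h_j\mathbf x_j+\sigma\mathbf z)\le n\epsilon_n$ and $H(\mathbf x_j\mid h_j\mathbf x_j+\sigma\mathbf z,W_{1j})\le n\epsilon_n$.

(ii) ([8, Lemma 1]) If $h_j^2\le1$, then $H(W_{1j},W_{jj}\mid\mathbf y_j)\le n\epsilon_n$.

*Proof.* In (i), $h_j\mathbf y_j$ is a degraded version of $h_j\mathbf x_j+\sigma\mathbf z$, and $\mathbf x_j$ is a function of $(W_{1j},W_{jj})$. In (ii), the other inputs are independent of transmitter $j$, so $\mathbf y_1$ is a degraded version of $\mathbf y_j$ as an observation of $\mathbf x_j$. Both parts follow from Fano's inequality and data processing. ∎

For a random vector $\mathbf y$ with finite second moment, let $D_T(\mathbf y)$ be the relative entropy of the law of $\mathbf y-\mathbb E\mathbf y$ with respect to $\mathcal N(0,TI)$. When $\mathbf y$ has a density,

$$D_T(\mathbf y)=\frac n2\log(2\pi T)+\frac{\mathbb E\|\mathbf y-\mathbb E\mathbf y\|^2}{2T}-h(\mathbf y).$$

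Since the inputs are independent, every code satisfies

$$h(\mathbf y_1)+D_T(\mathbf y_1)\le\frac n2\log(2\pi eT). \tag{2}$$

## III. Analysis of Strategy $\mathcal M3$ for the $3\times3$ Many-to-One XC

We begin with two lemmas that are used in all the converse proofs. The first shows that a noise which is below a Gaussian in the convex order is no worse than that Gaussian, whatever the codebook.

**Lemma 2.** Let $(\mathbf x,U)$ take finitely many values and let $\sigma>0$. Let $\mathbf w$ be independent of $(\mathbf x,U)$, with $\mathbb Ef(\mathbf w)\le\mathbb Ef(\sigma\mathbf z)$ for every convex $f:\mathbb R^n\to[0,\infty)$. Then

$$H(\mathbf x\mid\mathbf x+\mathbf w,U)\le H(\mathbf x\mid\mathbf x+\sigma\mathbf z,U).$$

*Proof.* Let $q(\mathbf c\mid\mathbf y,u)\propto p(\mathbf c\mid u)\,e^{-\|\mathbf y-\mathbf c\|^2/2\sigma^2}$ be the posterior distribution of $\mathbf x$ under Gaussian noise. For $\mathbf t\in\mathbb R^n$, put

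$$
f(\mathbf t)=\mathbb E\big[-\log q(\mathbf x\mid\mathbf x+\mathbf t,U)\big]
=\mathbb E\log\sum_{\mathbf c}\frac{p(\mathbf c\mid U)}{p(\mathbf x\mid U)}\exp\Big(\frac{2\langle\mathbf c-\mathbf x,\mathbf t\rangle-\|\mathbf c-\mathbf x\|^2}{2\sigma^2}\Big).
$$

The function $f$ is nonnegative. It is convex because each exponent is affine in $\mathbf t$. Conditional entropy is at most cross-entropy, with equality for the true posterior. Hence

$$H(\mathbf x\mid\mathbf x+\mathbf w,U)\le\mathbb Ef(\mathbf w)\le\mathbb Ef(\sigma\mathbf z)=H(\mathbf x\mid\mathbf x+\sigma\mathbf z,U).\qquad∎$$

We use Talagrand's inequality [14] in the following form. For every zero-mean $\mathbf y$ with $D_T(\mathbf y)<\infty$, there is a coupling of $\mathbf y$ with $\mathbf g\sim\mathcal N(0,TI)$ such that

$$\mathbb E\|\mathbf y-\mathbf g\|^2\le2T\,D_T(\mathbf y). \tag{3}$$

**Lemma 3 (Transport Genie).** Let $L\ge1$, and let $\mathbf v,(\mathbf x_1,U_1),\dots,(\mathbf x_L,U_L)$ be independent. Assume that $\mathbf v$ has finite second moment and that each pair takes finitely many values. Put $\mathbf y=\mathbf v+\mathbf x_1+\dots+\mathbf x_L$. For any $T>0$ and $\sigma^2=(1+\kappa_L)T$,

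$$H(\mathbf x_1,\dots,\mathbf x_L\mid\mathbf y,U_1,\dots,U_L)\le\sum_{i=1}^LH(\mathbf x_i\mid\mathbf x_i+\sigma\mathbf z,U_i)+D_T(\mathbf y). \tag{4}$$

*Proof.* Translations do not change any term, so assume that all vectors have zero mean. Assume also that $D_T(\mathbf y)<\infty$. Put $\mathbf v_0=\mathbf v$ and $\mathbf v_i=\mathbf v_{i-1}+\mathbf x_i$, so that $\mathbf v_L=\mathbf y$. The chain rule, taken in the order $L,\dots,1$, bounds the left side of (4) by

$$\sum_{i=1}^LH(\mathbf x_i\mid\mathbf v_i,U_i). \tag{5}$$

*Construction of the genie.* Generate $\mathbf g$ from $\mathbf y$ by the coupling in (3), conditionally independently of all other variables. Define

$$\mathbf d_i=\mathbb E[\mathbf y-\mathbf g\mid\mathbf v_i]=\mathbf v_i-\mathbb E[\mathbf g\mid\mathbf v_i],\qquad e_i=\mathbb E\|\mathbf d_i\|^2 .$$

The summands are independent, so $\mathbf v_{i-1}\to\mathbf v_i\to(\mathbf y,\mathbf g)$ is a Markov chain. Therefore $\mathbb E[\mathbf d_i\mid\mathbf v_{i-1}]=\mathbf d_{i-1}$. Together with Jensen's inequality and (3), this gives

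$$\mathbb E\langle\mathbf d_{i-1},\mathbf d_i\rangle=e_{i-1},\qquad e_L\le2T\,D_T(\mathbf y). \tag{6}$$

Let $\eta^2=\kappa_LT$. At step $i$, the genie provides $\mathbf s_i=\mathbf d_{i-1}+\eta\mathbf z'$. Then

$$H(\mathbf x_i\mid\mathbf v_i,U_i)=H(\mathbf x_i\mid\mathbf v_i,\mathbf s_i,U_i)+I(\mathbf x_i;\mathbf s_i\mid\mathbf v_i,U_i). \tag{7}$$

*The genie permits decoding.* We have $\mathbf v_i-\mathbf s_i=\mathbf x_i+\mathbf w_i$, where

$$\mathbf w_i=\mathbb E[\mathbf g\mid\mathbf v_{i-1}]-\eta\mathbf z'=\mathbb E[\mathbf g-\eta\mathbf z'\mid\mathbf v_{i-1},\mathbf z'].$$

The vector $\mathbf w_i$ is a function of $(\mathbf v_{i-1},\mathbf z')$, so it is independent of $(\mathbf x_i,U_i)$. It is also a conditional mean of $\mathbf g-\eta\mathbf z'\sim\mathcal N(0,\sigma^2I)$. By Jensen's inequality it satisfies the hypothesis of Lemma 2. Thus

$$H(\mathbf x_i\mid\mathbf v_i,\mathbf s_i,U_i)\le H(\mathbf x_i\mid\mathbf x_i+\sigma\mathbf z,U_i). \tag{8}$$

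*The cost of the genie.* The vector $\mathbf d_i$ is a function of $\mathbf v_i$, and $\mathbf d_{i-1}$ is a function of $(\mathbf v_i,\mathbf x_i)$. So for any real $c_i$,

$$
I(\mathbf x_i;\mathbf s_i\mid\mathbf v_i,U_i)\le h(\mathbf d_{i-1}-c_i\mathbf d_i+\eta\mathbf z')-h(\eta\mathbf z')
\le\frac{\mathbb E\|\mathbf d_{i-1}-c_i\mathbf d_i\|^2}{2\eta^2}.
$$

The last step uses the Gaussian maximum entropy bound and $\log(1+t)\le t$. Choose $c_i=(1+\kappa_{i-1})/2$. By (6) and (1),

$$\mathbb E\|\mathbf d_{i-1}-c_i\mathbf d_i\|^2=(1-2c_i)e_{i-1}+c_i^2e_i=\kappa_ie_i-\kappa_{i-1}e_{i-1}.$$

The sum over $i$ telescopes, and

$$\sum_{i=1}^LI(\mathbf x_i;\mathbf s_i\mid\mathbf v_i,U_i)\le\frac{\kappa_Le_L}{2\kappa_LT}\le D_T(\mathbf y). \tag{9}$$

Substituting (7)–(9) in (5) proves (4). ∎

**Remark 1.** The genies of [2], [8] are fixed linear functions of the inputs and noises. The genie above depends on the code. It carries no information when $\mathbf y\sim\mathcal N(0,TI)$, and in that sense it is always smart.

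### A. Optimality of Strategy $\mathcal M3$

Strategy $\mathcal M3$ achieves the sum-rate $\frac12\log T$.

**Theorem 1.** For the $3\times3$ Gaussian many-to-one XC, suppose that

$$\min(a^2,b^2)\ge1\qquad\text{and}\qquad\max(a^2,b^2)\ge\tfrac54\,(1+P_1+a^2P_2+b^2P_3).$$

Then strategy $\mathcal M3$ is optimal, and $S=\frac12\log(1+P_1+a^2P_2+b^2P_3)$.

*Proof.* By symmetry, let $a^2\ge5T/4$ and $b^2\ge1$. Put $U=(W_{11},W_{12},W_{13})$ and $W=(W_{22},W_{33})$. Then

$$
\begin{aligned}
nR&=I(U,W;\mathbf y_1)+H(U\mid\mathbf y_1)+H(W\mid\mathbf y_1,U)\\
&\overset{(a)}\le h(\mathbf y_1)-h(\mathbf n_1)+H(\mathbf x_2,\mathbf x_3\mid\mathbf y_1,U)+n\epsilon_n\\
&\overset{(b)}\le h(\mathbf y_1)-h(\mathbf n_1)+H(\mathbf x_2\mid\mathbf y_1,W_{12})+H(\mathbf x_3\mid b\mathbf x_3+\mathbf n_1,W_{13})+n\epsilon_n\\
&\overset{(c)}\le h(\mathbf y_1)-h(\mathbf n_1)+D_T(\mathbf y_1)+n\epsilon_n\\
&\overset{(d)}\le\frac n2\log T+n\epsilon_n .
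\end{aligned}
$$

Step $(a)$ uses Fano's inequality and Lemma 1(i) with $\sigma=0$. Step $(b)$ is the chain rule, since $(\mathbf y_1,U,\mathbf x_2)$ determines $b\mathbf x_3+\mathbf n_1$. In $(c)$ we apply Lemma 3 with $L=1$ to the pair $(a\mathbf x_2,W_{12})$ and to $\mathbf v=\mathbf x_1+b\mathbf x_3+\mathbf n_1$. The two remaining equivocations are at most $n\epsilon_n$ by Lemma 1(i), because $5T/4\le a^2$ and $1\le b^2$. Step $(d)$ is (2). ∎

### B. Suboptimality of Strategy $\mathcal M3$

We use rare pulses. Their amplitude is large enough for the intended receivers to detect them, yet too small for them to be detected in Gaussian noise of variance $T$.

**Lemma 4.** Fix $\theta>0$. Let $B,B'$ be Bernoulli$(p)$ and $z\sim\mathcal N(0,1)$, all independent. Let $A^2=2\theta\log(1/p)$. As $p\to0$, the following hold.

(i) If $\theta<T$, the relative entropy of $A(B+B')+\sqrt T z$ with respect to $\mathcal N(0,T)$ is $o(p)$.

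(ii) If $c^2\theta>1$ and $c'\ne c$, then $H\big(B\mid A(cB+c'B')+z\big)=o(p)$.

*Proof.* Both parts use $\log(1+t)\le t^r/r$ for $t\ge0$ and $0<r<1$.

(i) The law in question is $(1-p^2)\mu+p^2\mathcal N(2A,T)$, where

$$\mu=(1-q)\mathcal N(0,T)+q\,\mathcal N(A,T),\qquad q=\frac{2p}{1+p}.$$

By convexity, its relative entropy is at most $D(\mu\|\mathcal N(0,T))+2p^2A^2/T$. The second term is $o(p)$.

Let $\Lambda$ be the likelihood ratio of $\mathcal N(A,T)$ to $\mathcal N(0,T)$, and let $\phi(t)=(1+t)\log(1+t)-t$. We have $\phi(t)\le t^2$ on $[-1,0]$ and $\phi(t)\le t\log(1+t)$ for $t\ge0$. Thus $\phi(t)\le|t|^{1+r}/r$. With expectations under $\mathcal N(0,T)$,

$$D(\mu\|\mathcal N(0,T))=\mathbb E\,\phi\big(q(\Lambda-1)\big)\le\frac{q^{1+r}}r\big(1+\mathbb E\Lambda^{1+r}\big)=\frac{q^{1+r}}r\big(1+p^{-r(1+r)\theta/T}\big).$$

This is $o(p)$ when $r$ is chosen with $(1+r)\theta<T$.

(ii) Revealing the product $BB'$ lowers the equivocation by at most $H(BB')=o(p)$. If $BB'=1$, then $B$ is known. Let $f_0,f_1,f_2$ be the unit-variance normal densities with means $0,cA,c'A$. The remaining equivocation is

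$$\int\psi\Big(p(1-p)f_1,\ (1-p)^2f_0+p(1-p)f_2\Big),\qquad \psi(s,t)=s\log\Big(1+\frac ts\Big)+t\log\Big(1+\frac st\Big).$$

Now $\psi(s,t)\le s^{1-r}t^r/(r(1-r))$ and $(t+t')^r\le t^r+t'^{\,r}$. For unit-variance normal densities $f,\tilde f$ whose means differ by $\Delta$, we have $\int f^{1-r}\tilde f^{\,r}=e^{-r(1-r)\Delta^2/2}$. So the integral is at most

$$\frac{p^{\,1-r+r(1-r)c^2\theta}+p^{\,1+r(1-r)(c-c')^2\theta}}{r(1-r)} .$$

This is $o(p)$ when $r$ is chosen with $(1-r)c^2\theta>1$. ∎

**Theorem 2.** For the $3\times3$ Gaussian many-to-one XC, $S>\frac12\log T$ if $\min(a^2,b^2)<1$ or $\max(a^2,b^2)<T$.

*Proof.* The rate $\frac12\log T$ is achieved by time division in which each transmitter is received with power $T-1$ during its own slot. If $h_j^2<1$, transmitter $j$ can use its slot to reach receiver $j$ at the larger rate $\frac12\log(1+(T-1)/h_j^2)$. This settles the first case.

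For the second case, fix $\theta$ with $\max(a^2,b^2)<\theta<T$, and take $p,A$ as in Lemma 4. Write $\nu=1$ for the noise variance at receiver 1. The argument will be reused with other values of $\nu$. Divide time into two phases, with fractions $\alpha=P_1/(T-\nu)\in(0,1)$ and $1-\alpha$.

*First phase.* Use independent i.i.d. codebooks with

$$x_1\sim\mathcal N(0,T-\nu),\qquad x_2=AB/a,\qquad x_3=AB'/b.$$

They carry $W_{11}$, $W_{22}$ and $W_{33}$. Single-user decoding achieves the rates $I(x_j;y_j)$. Lemma 4(ii), with $c=1/a$ or $1/b$ and $c'=0$, gives

$$I(x_2;y_2)+I(x_3;y_3)=2H(B)-o(p). \tag{10}$$

The output $y_1$ is distributed as $A(B+B')+\sqrt Tz$, and $\mathbb Ey_1^2\ge T+2pA^2$. Lemma 4(i) therefore gives

$$h(y_1)\ge\tfrac12\log(2\pi eT)+\frac{pA^2}T-o(p). \tag{11}$$

When exactly one pulse is sent, $B+B'$ does not show who sent it. Hence

$$h(y_1\mid x_1)\le\tfrac12\log(2\pi e\nu)+H(B+B')=\tfrac12\log(2\pi e\nu)+2H(B)-2p(1-p)\log2. \tag{12}$$

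By (10)–(12), the sum-rate of this phase is at least

$$\tfrac12\log\frac T\nu+\frac{pA^2}T+2p\log2-o(p). \tag{13}$$

*Second phase.* Transmitter 1 has spent its energy. Since $pA^2\to0$, the other transmitters have energy left for small $p$, and they spend it in a Gaussian MAC at receiver 1. The total received power is $T-2\alpha pA^2/(1-\alpha)$. As $p^2A^4=o(p)$, the sum-rate is

$$\tfrac12\log\frac T\nu-\frac\alpha{1-\alpha}\cdot\frac{pA^2}T-o(p). \tag{14}$$

Averaging (13) and (14) with weights $\alpha$ and $1-\alpha$ cancels the terms in $pA^2$. The result is $\frac12\log(T/\nu)+2\alpha p\log2-o(p)$, which exceeds $\frac12\log(T/\nu)$ for small $p$. ∎

**Remark 2.** Lemma 3 is false if $1+\kappa_1$ is replaced by a constant below 1, since the proof of Theorem 1 would then contradict Theorem 2.

**Remark 3.** For superposition codes, the threshold is exactly $T$. Let $a^2\ge T$ and $b^2\ge1$, and suppose that $\mathbf x_2=\mathbf c(W_{22})+\mathbf c'(W_{12})$ for arbitrary codebooks $\mathbf c,\mathbf c'$. Let $q$ be the variance per symbol of $a\mathbf c$. Up to $\epsilon_n$, the rate of $W_{22}$ is at most $q/(2a^2)\le q/(2T)$. Given $W_{22}$, receiver 1 can decode all the other messages. Their total rate is thus at most $\frac12\log(T-q)\le\frac12\log T-q/(2T)$.

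## IV. Extension to the $K\times K$ Many-to-One X Channel

Let $\mathcal A$ be as in Definition 1 and let $\mathcal B=\{2,\dots,K\}\setminus\mathcal A$. Put

$$\nu=1+\sum_{j\in\mathcal B}h_j^2P_j,\qquad\beta=\sum_{j\in\mathcal B}h_j^2 .$$

Strategy $\mathcal Mk$ achieves

$$S_{\mathcal A}=\tfrac12\log\frac T\nu+\sum_{j\in\mathcal B}\tfrac12\log(1+P_j).$$

### A. Conditions for the Sum-Rate Optimality of Strategy $\mathcal Mk$

The transmitters in $\mathcal B$ are handled by a known consequence of the entropy power inequality.

**Lemma 5** ([2, Lemma 5], [8, Lemma 2]). If $\sigma>0$ and $\beta\le\sigma^2$, then

$$\sum_{j\in\mathcal B}I(\mathbf x_j;\mathbf y_j)-h\Big(\sum_{j\in\mathcal B}h_j\mathbf x_j+\sigma\mathbf z\Big)\le\frac n2\sum_{j\in\mathcal B}\log(1+P_j)-\frac n2\log\big(2\pi e(\nu-1+\sigma^2)\big).$$

*Proof.* Let $N_j=e^{2h(\mathbf y_j)/n}/(2\pi e)\le1+P_j$. By the entropy power inequality, the left side is at most

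$$\frac n2\sum_{j\in\mathcal B}\log N_j-\frac n2\log\Big(2\pi e\Big(\sigma^2-\beta+\sum_{j\in\mathcal B}h_j^2N_j\Big)\Big).$$

This expression is nondecreasing in each $N_j$. ∎

**Theorem 3.** For the $K\times K$ Gaussian many-to-one XC and $2\le k\le K$, we have $S=S_{\mathcal A}$ under either of the following conditions.

(i) $\beta\le1$, and $h_j^2\ge(1+\kappa_{k-1})T$ for all $j\in\mathcal A$.

(ii) $\beta<1$, some $m\in\mathcal A$ has $h_m^2\ge\nu^2/(1-\beta)$, and $h_j^2\ge(1+\kappa_{k-2})T$ for all $j\in\mathcal A\setminus\{m\}$.

*Proof.* Let $U=(W_{11},(W_{1j})_{j\in\mathcal A})$ and $\mathbf x_{\mathcal A}=(\mathbf x_j)_{j\in\mathcal A}$. Let $\mathbf w=\sum_{j\in\mathcal B}h_j\mathbf x_j+\mathbf n_1$. Bound the rates of the transmitters in $\{1\}\cup\mathcal A$ as in step $(a)$ of Theorem 1, and the rates of those in $\mathcal B$ by Lemma 1(ii). This gives

$$nR\le h(\mathbf y_1)-h(\mathbf w)+H(\mathbf x_{\mathcal A}\mid\mathbf y_1,U)+\sum_{j\in\mathcal B}I(\mathbf x_j;\mathbf y_j)+n\epsilon_n. \tag{15}$$

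Under (i), apply Lemma 3 to the pairs $(h_j\mathbf x_j,W_{1j})$, $j\in\mathcal A$, with $\mathbf v=\mathbf x_1+\mathbf w$. By Lemma 1(i), the equivocation in (15) is at most $D_T(\mathbf y_1)+n\epsilon_n$. Then (2) and Lemma 5 with $\sigma^2=1$ give $R\le S_{\mathcal A}+\epsilon_n$.

Under (ii), apply Lemma 3 to the pairs with $j\in\mathcal A\setminus\{m\}$, taking $\mathbf v=\mathbf x_1+h_m\mathbf x_m+\mathbf w$. For $k=2$ there are no such pairs, and we use $D_T(\mathbf y_1)\ge0$ instead. With the chain rule and (2), inequality (15) becomes

$$nR\le\frac n2\log(2\pi eT)-h(\mathbf w)+H(\mathbf x_m\mid h_m\mathbf x_m+\mathbf w,W_{1m})+\sum_{j\in\mathcal B}I(\mathbf x_j;\mathbf y_j)+n\epsilon_n. \tag{16}$$

If $\mathcal B$ is empty, then $\mathbf w=\mathbf n_1$ and $h_m^2\ge1$. Lemma 1(i) completes the proof in this case.

Otherwise $0<\beta<1$, and we use a linear genie with the parameters of [8, Theorem 4]. Let $\rho=\sqrt{1-\beta}$ and $\eta=\nu/\rho$. Write $\mathbf n_1=\rho\mathbf z+\sqrt\beta\,\mathbf z'$, and put $\mathbf s=h_m\mathbf x_m+\eta\mathbf z$. Since $\eta^2\le h_m^2$, Lemma 1(i) gives $H(\mathbf x_m\mid\mathbf s,W_{1m})\le n\epsilon_n$. Thus

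$$
\begin{aligned}
H(\mathbf x_m\mid h_m\mathbf x_m+\mathbf w,W_{1m})-n\epsilon_n&\le I(\mathbf x_m;\mathbf s\mid h_m\mathbf x_m+\mathbf w,W_{1m})\\
&\le h(\eta\mathbf z-\mathbf w)-h(\eta\mathbf z\mid\mathbf w)\\
&=h(\eta\mathbf z-\mathbf w)-h(\eta\mathbf z)+h(\mathbf w)-h(\mathbf w\mid\mathbf z)\\
&\le\frac n2\log\frac{\nu-1+\beta}\nu+h(\mathbf w)-h\Big(\sum_{j\in\mathcal B}h_j\mathbf x_j+\sqrt\beta\,\mathbf z'\Big).
\end{aligned}
$$

In the last step, the variance per symbol of $\eta\mathbf z-\mathbf w$ is at most $\eta^2-2\eta\rho+\nu=\eta^2-\nu$, and $1-\nu/\eta^2=(\nu-1+\beta)/\nu$. Substituting in (16) and applying Lemma 5 with $\sigma^2=\beta$ gives $R\le S_{\mathcal A}+\epsilon_n$. ∎

**Remark 4.** For $k=2$, part (ii) is [8, Theorem 4]. Part (i) adds channels with $\beta$ close or equal to 1. The cases $k\ge3$ are those left open in [8]. For $k=K$, it is enough that the weakest cross link has $h_j^2\ge1$ and all the others have $h_j^2\ge2T$.

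### B. A Necessary Condition

**Theorem 4.** If two transmitters in $\mathcal A$ have $h_j^2<T$, then $S>S_{\mathcal A}$.

*Proof.* Use the two phases of Theorem 2, with these two transmitters sending the pulses. The other members of $\mathcal A$ are silent in the first phase and join the MAC in the second. The transmitters in $\mathcal B$ use Gaussian codebooks of power $P_j$ throughout. They keep the rates $\frac12\log(1+P_j)$, and they raise the variance of the Gaussian noise at receiver 1 to $\nu$. Equations (10)–(14) hold with this $\nu$. The sum-rate is at least $S_{\mathcal A}+2\alpha p\log2-o(p)$. ∎

Thus a MAC can tolerate one cross link with $h_j^2<T$, but never two. For $k=K$, the time-division argument in Theorem 2 shows that $h_j^2\ge1$ is also necessary for every $j$. This gives the second row of Table I.

## V. The Fully Connected Gaussian X Channel

Consider $M\ge2$ transmitters and $N\ge2$ receivers, with a message $W_{rj}$ for every pair. Assume that receiver 1 hears every transmitter. After scaling the inputs,

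$$y_1=\sum_{j=1}^Mx_j+n_1,\qquad y_r=\sum_{j=1}^Mg_{rj}x_j+n_r,\quad r=2,\dots,N,$$

with unit-variance noises and power constraints $Q_j>0$. Put

$$T=1+\sum_{j=1}^MQ_j,\qquad\gamma_j=\max_{r\ge2}g_{rj}^2,$$

and label the transmitters so that $\gamma_1\ge\gamma_2\ge\dots\ge\gamma_M$.

**Theorem 5.** If $\gamma_1\le1$ and $(1+\kappa_{M-1})\gamma_2T\le1$, then the sum-rate capacity is $S=\frac12\log T$. It is achieved by the MAC at receiver 1. In particular, $\gamma_1\le1$ and $\gamma_2T\le1/2$ suffice for all $M$ and $N$.

*Proof.* Let $r\ge2$ and $\sigma^2\gamma_j\le1$. As an observation of $\mathbf x_j$, the output $\mathbf y_r$ is a degraded version of $\mathbf x_j+\sigma\mathbf z$. Summing Fano's inequality over $r$ gives

$$H(W_{2j},\dots,W_{Nj}\mid\mathbf x_j+\sigma\mathbf z)\le n\epsilon_n,\qquad H(\mathbf x_j\mid\mathbf x_j+\sigma\mathbf z,W_{1j})\le n\epsilon_n. \tag{17}$$

Let $U=(W_{11},\dots,W_{1M})$. Steps $(a)$ and $(b)$ of Theorem 1, with (17) in place of Lemma 1(i), give

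$$nR\le h(\mathbf y_1)-h(\mathbf n_1)+H(\mathbf x_2,\dots,\mathbf x_M\mid\mathbf y_1,U)+H(\mathbf x_1\mid\mathbf x_1+\mathbf n_1,W_{11})+n\epsilon_n .$$

The last equivocation is at most $n\epsilon_n$ by (17) with $\sigma=1$. For the other one, apply Lemma 3 with $L=M-1$ and $\mathbf v=\mathbf x_1+\mathbf n_1$, and then (17) with $\sigma^2=(1+\kappa_{M-1})T$. This bounds it by $D_T(\mathbf y_1)+n\epsilon_n$. Inequality (2) completes the proof. ∎

**Remark 5.** For $M=N=2$, the sum-rate capacity is $\frac12\log(1+Q_1+Q_2)$ whenever

$$g_{21}^2\le1\qquad\text{and}\qquad g_{22}^2\le\frac4{5(1+Q_1+Q_2)} .$$

These channels lie in the mixed regime of [12]. To our knowledge, no exact result was available on an open subset of that regime.

**Theorem 6.** We have $S>\frac12\log T$ in each of the following cases.

(i) $\gamma_1>1$.

(ii) $\gamma_2T>1+\gamma_M(T-1)$, and no receiver $r\ge2$ has $g_{r1}=g_{r2}\ne0$.

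*Proof.* Case (i) follows from the time-division argument of Theorem 2. If $M=2$, the inequality in (ii) forces $\gamma_2>1$, which is covered by (i). So let $M\ge3$, and fix $\theta$ with

$$\frac{1+\gamma_M(T-1)}{\gamma_2}<\theta<T .$$

For a fraction $\alpha=Q_M/(T-1)$ of the time, let $x_M\sim\mathcal N(0,T-1)$ carry a message to receiver 1. Let $x_1=AB$ and $x_2=AB'$, and keep the other transmitters silent. Transmitter 1 sends to a receiver $r$ with $g_{r1}^2=\gamma_1$.

The Gaussian part of $y_r$ has variance $\nu_r=1+g_{rM}^2(T-1)$. Put $c=g_{r1}/\sqrt{\nu_r}$ and $c'=g_{r2}/\sqrt{\nu_r}$. Then $c^2\theta>1$ and $c'\ne c$, so Lemma 4(ii) gives $I(x_1;y_r)=H(B)-o(p)$. In the same way, transmitter 2 achieves $H(B)-o(p)$ at a receiver attaining $\gamma_2$. The two receivers may coincide, because each message is decoded separately.

At receiver 1, (11) and (12) hold with $\nu=1$ and with $x_M$ as the Gaussian input. In the remaining time, all unused energy is spent in a MAC at receiver 1. Equations (13) and (14) then give a sum-rate of at least $\frac12\log T+2\alpha p\log2-o(p)$. ∎

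For example, suppose that $\gamma_1\le1$, that $\gamma_M\le\gamma_2/2$, and that the gains satisfy the genericity condition in (ii). Then the MAC is optimal when $\gamma_2T\le1/2$ and suboptimal when $\gamma_2T\ge2$, whatever the size of the network.

**Remark 6.** Theorem 5 extends to multiple antennas. Let $H_{rj}$ be the channel matrices. Let $\Sigma=I+\sum_jH_{1j}C_jH_{1j}^{\mathsf T}$ maximize $\log\det\Sigma$ over the admissible input covariances $C_j$. Suppose that for all $r\ge2$ and $j\ge2$,

$$H_{r1}^{\mathsf T}H_{r1}\preceq H_{11}^{\mathsf T}H_{11},\qquad(1+\kappa_{M-1})H_{rj}^{\mathsf T}H_{rj}\preceq H_{1j}^{\mathsf T}\Sigma^{-1}H_{1j}.$$

Then $S=\frac12\log\det\Sigma$. To see this, apply Lemma 3 with $T=1$ to the whitened signals $\Sigma^{-1/2}H_{1j}x_j$. The displayed conditions give the degradedness needed for (17). If $\Sigma'$ is the time-averaged output covariance of the code, the proof yields

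$$R\le\tfrac12\log\det\Sigma+\tfrac12\operatorname{tr}\big(\Sigma^{-1}(\Sigma'-\Sigma)\big)+\epsilon_n .$$

The trace is nonpositive by the first-order optimality of $\Sigma$.

## VI. Numerical Results

Take the $3\times3$ channel with $a=5$, $b=1.5$ and $P_1=P_3=1$, so that $T=4.25+25P_2$. Strategy $\mathcal M3$ is optimal for $P_2\le0.63$ and suboptimal for $P_2>0.83$. At $P_2=0.5$, the sum-rate capacity is $\frac12\log_2 16.75\approx2.03$ bits. The outer bound of [8, Theorem 3] is about $0.30$ bits higher.

Table II gives the corresponding power levels for symmetric channels.

**Table II.** Strategy $\mathcal M3$ for $a=b$ and $P_1=P_2=P_3=P$.

| $a$ | Optimal if | Suboptimal if |
|---|---|---|
| 2 | $P\le0.244$ | $P\ge0.334$ |
| 4 | $P\le0.357$ | $P\ge0.455$ |
| 10 | $P\le0.393$ | $P\ge0.493$ |

If $P_2\ge1$ and $P_3\ge1$, then $\max(a^2,b^2)<T$ for all gains. So at the power levels of 0 dB and 10 dB plotted in [8], strategy $\mathcal M3$ is nowhere exactly optimal, even where its gap is small.

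## VII. Conclusions

We found the exact sum-rate capacity of many-to-one and fully connected Gaussian X channels in a regime where multiple access to one receiver is optimal. The converse bounds the gain available from alignment by the non-Gaussianity of that receiver's output. We also showed that an on-off keyed scheme beats the MAC in the many-to-one channel as soon as two of its squared cross gains fall below the total received power $T$.

For the $3\times3$ channel, the optimality of $\mathcal M3$ remains undecided only when $\min(a^2,b^2)\ge1$ and $T\le\max(a^2,b^2)<5T/4$. We conjecture that the true threshold is $T$, as it is for superposition codes. This would follow if Lemma 3 held with $\sigma^2=T$.
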